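\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}\newcommand{\cZ}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}\newcommand{\bM}{\mathbf M}\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}\newcommand{\id}{\mathrm{id}}\newcommand{\ev}{\mathrm{ev}}
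\newcommand{\cupp}{\mathrm{cup}}\newcommand{\Mod}{\mathrm{Mod}}\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Gr}{\mathrm{Gr}}\newcommand{\Pres}{\mathrm{Pres}}\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Span}{\mathrm{Span}}\newcommand{\Diff}{\mathrm{Diff}}\newcommand{\FI}{\mathrm{FI}}
\newcommand{\Ar}{\mathrm{Ar}}\newcommand{\Del}{\mathrm{Del}}
\newcommand{\pin}{\partial_{\mathrm{in}}}\newcommand{\pout}{\partial_{\mathrm{out}}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Homotopy invariant string topology operations with branes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Godin constructed an open-closed homological conformal field theory on the homology of the loop space of a closed oriented manifold. She conjectured that it has a homotopy invariant extension to arbitrary collections of branes. We construct a field theory with branes on the level of spectra and prove that it is homotopy invariant. The coefficients may be any $E_\infty$-ring, the manifold and the branes may be Poincar\'e spaces, and the branes need not be embedded.
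\end{abstract}

\section{Introduction}

Let $M$ be a closed oriented manifold of dimension $d$, with free loop space $LM$. String topology began with the product of degree $-d$ that Chas and Sullivan defined on $H_*LM$ \cite{CS}. Sullivan \cite{Su} then allowed open strings with endpoints on submanifolds, called \emph{branes}. Writing $P_{AB}M$ for the space of paths from a brane $A$ to a brane $B$, he obtained a composition
\begin{equation}\label{eq:open}
H_pP_{AB}M\otimes H_qP_{BC}M\longrightarrow H_{p+q-\dim B}P_{AC}M .
\end{equation}

Godin \cite{Go} showed that the twisted homology of moduli spaces of surfaces acts on the pair $(H_*LM,H_*M)$. This is the case in which $M$ is the only brane. She conjectured that there is such an action for every collection of branes, and that the operations are invariant under oriented homotopy equivalences \cite[Conjectures 1 and 2]{Go}. She also raised the problem of lifting the theory with branes to chains or spectra.

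Kupers \cite{Ku} proved the first conjecture, on homology and for smooth submanifolds. Bianchi \cite{Bi} constructed a homotopy invariant theory on the level of spectra, without branes. In this paper we construct a theory with branes which is homotopy invariant and defined on the level of spectra.

\subsection{Main result and examples}

Fix an $E_\infty$-ring spectrum $R$. For a space $N$, put $R[N]=R\otimes\Sigma^\infty_+N$. If $R$ is an ordinary ring, this is the singular chain complex.

\begin{theorem}\label{thm:main}
Let $M$ be an $R$-oriented Poincar\'e space of dimension $d$. Let $\cB$ be any set of $R$-oriented Poincar\'e spaces $A$, of dimensions $d_A$, each equipped with a map to $M$. Then the modules
\[R[LM],\qquad R[P_{AB}M]\quad (A,B\in\cB\sqcup\{M\})\]
form a twisted open-closed topological field theory with positive boundary. The twisting depends only on $R$ and the dimensions. An oriented homotopy equivalence of the diagram $(A\to M)_{A\in\cB}$ induces an equivalence of field theories.
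\end{theorem}

We now explain the terms. An \emph{$R$-oriented Poincar\'e space} of dimension $d$ is a space $N$ with a class $[N]\in\pi_dR[N]$ for which the cap product
\begin{equation}\label{eq:PD}
[N]\cap-\ :\ \Sigma^d\lim_N\cL\longrightarrow\colim_N\cL
\end{equation}
is an equivalence for every local system $\cL\colon N\to\Mod_R$. Closed $R$-oriented manifolds are examples. The space $P_{AB}M$ is the homotopy fiber product $A\times_MB$. An \emph{oriented homotopy equivalence} of diagrams consists of homotopy equivalences $M\to M'$ and $A\to A'$ that preserve fundamental classes, together with homotopies making the squares commute.

The boundary of an open-closed cobordism $S$ has an incoming part $\pin S$, an outgoing part $\pout S$ and a free part. We label each component of the free part by a brane or by $M$. Write $\partial_AS$ for the part labeled $A$, and $\partial_\cB S$ for the union of these over $A\in\cB$. We say that $S$ has \emph{positive boundary} if each of its components has outgoing boundary or has free boundary labeled $M$. This includes the cobordisms of Godin's theorem and those of her conjecture.

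Such cobordisms are the morphisms of a symmetric monoidal $\infty$-category $\mathcal{OC}_\cB$, defined as in \cite[Section 2]{BSZ} with labels added. The objects are compact oriented $1$-manifolds with labeled endpoints. The morphism spaces are disjoint unions of spaces $B\Diff(S)$, where diffeomorphisms preserve the labels and fix $\pin S\sqcup\pout S$.

Let $\Pic$ be the space of invertible $R$-modules, and let $\Mod_R/\Pic$ be the homotopy quotient by its tensor action. A morphism $U\to U'$ in the quotient is a pair $(\lambda\in\Pic,\ \lambda\otimes U\to U')$. A \emph{twisted field theory} is a symmetric monoidal functor
\[\mu\colon\mathcal{OC}_\cB\longrightarrow\Mod_R/\Pic,\]
and its \emph{twisting} is the induced functor $\xi\colon\mathcal{OC}_\cB\to B\Pic$. Thus we obtain maps
\[\mu_S\colon\Big(\colim_{B\Diff(S)}\xi_S\Big)\otimes\mu(\pin S)\longrightarrow\mu(\pout S)\]
which are compatible with gluing and disjoint union up to coherent homotopy.

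When $R$ is an ordinary ring, the twisting is
\begin{equation}\label{eq:xi}
\xi_S=\det(S,\pin S\cup\partial_\cB S)^{\otimes d}\otimes\bigotimes_{A\in\cB}\det(\partial_AS,\partial_AS\cap\pin S)^{\otimes d_A}.
\end{equation}
Here $\det$ is the determinant of relative homology, placed in degree the relative Euler characteristic. If every component of $S$ has outgoing boundary, then $B\Diff(S)$ is a classifying space for the mapping class group \cite{ES}. So homology with field coefficients gives a structure of the kind that Godin conjectured, and this structure is an oriented homotopy invariant.

\begin{example}\label{ex:classical}
Suppose that $M$ is a manifold and the branes are submanifolds. The cylinder gives the circle action on $LM$. Up to sign, the pair of pants gives the Chas--Sullivan product and the disk joining two intervals gives \eqref{eq:open}. The disk splitting an interval at the brane $B$ gives Sullivan's open coproduct, of degree $d_B-d$. See Section \ref{sub:classical}.
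\end{example}

The positivity condition cannot be dropped, and no brane of smaller dimension can take the role that $M$ has in it.

\begin{proposition}\label{prop:sharp}
Let $R$ be a field. If $M$ is nonempty and $d>0$, the theory does not extend, even on homology, to the disk with incoming boundary. If $A$ is nonempty and $d_A<d$, it does not extend to the disk bounded by an incoming interval and a free interval labeled $A$.
\end{proposition}

\subsection{Related work and a remaining question}

For $\cB=\emptyset$, the statement of Theorem \ref{thm:main} is due to Bianchi \cite{Bi}, who also treats mapping spaces out of arbitrary spaces. Homotopy invariance of the loop product goes back to Cohen, Klein and Sullivan \cite{CKS}. Open-closed operations with branes are also studied in \cite{Ra,BCT}. Lurie \cite[Section 4.2]{Lu} outlines an approach to string topology through the cobordism hypothesis. In characteristic zero, Kontsevich, Takeda and Vlassopoulos \cite{KTV} obtain related chain-level operations from pre-Calabi--Yau categories.

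For manifolds, the operation that we assign to a single graph is the usual Pontryagin--Thom operation. We do not compare our operations with those of \cite{Go,Ku} on higher homology classes of moduli space. Thus homotopy invariance is proved for the theory constructed here. Transferring it to those two constructions would require that comparison, which is also left open in \cite{Bi}.

\subsection{Tools and methods}

As in \cite{Go}, we replace surfaces by graphs. Our graphs are colored by the branes, and they form a category $\cC$ of cospans modeled on those of \cite{HL,Bi}. On cospans that only add isolated vertices, the operations are products with fundamental classes. The main technical result, Theorem \ref{thm:ext}, says that Poincar\'e duality forces a unique coherent extension to all of $\cC$. Gluing is part of this statement, and homotopy invariance follows from uniqueness.

Theorem \ref{thm:ext} is a colored and relative counterpart of a theorem of Barkan and Steinebrunner, according to which graph cospans between finite sets classify $E_\infty$-Frobenius algebras. Their theorem is quoted and used in \cite{Bi,BZ}. We do not use it, and give a direct proof in Sections \ref{sec:legs} and \ref{sec:ext}.

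Three ideas come from that circle of work. The quotient $\Mod_R/\Pic$ is due to Barkan and Steinebrunner. The uncolored case of Proposition \ref{prop:graphs} corresponds to \cite[Theorem B]{Bi}. Passing from finite sets to graphs by an operadic Kan extension follows \cite{BSZ,BZ}. Our umkehr maps are the parameterized ones of Cohen and Klein \cite{CK}.

\section{Colored graphs}\label{sec:graphs}

The goal of this section is to define $\cC$ and give a combinatorial model for its morphism spaces. We work with $\infty$-categories, and $\cS$ denotes spaces. We call a category $\cD$ \emph{contractible} if its classifying space $|\cD|$ is. A functor $f$ is \emph{initial} if restriction along $f$ preserves limits. This holds exactly when all comma categories $f_{/y}$ are contractible \cite[4.1.3.1]{HTT}.

\subsection{Graph cobordisms}

The \emph{colors} are the elements of $\{0\}\sqcup\cB$. A \emph{$\cB$-space} $X$ is a space $X_0$ with maps $X_A\to X_0$ for $A\in\cB$. Let $\star_i$ be the $\cB$-space corepresenting $X\mapsto X_i$. From now on, a \emph{finite set} means a finite coproduct of the $\star_i$. A map of finite sets preserves nonzero colors, but may send an element of color $0$ anywhere.

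A \emph{graph on $X$} is a triple $\Gamma=(V,E,\partial)$, with $V$ and $E$ finite sets and $\partial\colon E\sqcup E\to X\sqcup V$ a map. In particular edges are directed. Its realization is
\[|\Gamma|=(X\sqcup V)\sqcup_{E\sqcup E}E.\]
A map $X\to W$ is \emph{graph-like} if $W$ is equivalent under $X$ to some $|\Gamma|$. It is \emph{split} if we can take $E=\emptyset$. Both classes are closed under pushout, coproduct and composition. For composition, the ends of later edges can be moved into $X\sqcup V$, which meets every component of $|\Gamma|$ in every color.

Let $\cG$ be the category of $\cB$-spaces $X$ for which $\emptyset\to X$ is graph-like. Any map from a finite set to such an $X$ is graph-like: attach the cells of $X$, and then join each element to its image by an edge.

Let $\cC$ have the objects of $\cG$, and as morphisms $X\to Y$ the cospans $X\to W\leftarrow Y$ with graph-like left leg. It is symmetric monoidal under $\sqcup$. Let $\cT\subset\cC$ consist of the cospans with split left leg. Let $\cT_0\subset\cC_0$ be the full subcategories on finite sets.

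We name some morphisms of $\cC$. A \emph{restriction} is a cospan $X=X\leftarrow Y$. A \emph{birth} is a cospan $X\to X\sqcup V=X\sqcup V$ with $V$ finite. For finite $E$, the fold map gives cospans
\[\cupp_E\colon\emptyset\to E\sqcup E,\qquad \ev_E\colon E\sqcup E\to\emptyset\]
with middle term $E$. They make $E$ self-dual in $\cC$, and $\cupp_E$ lies in $\cT$.

For a map $X\to W$, let $C^A(W,X)$ be the integral chain complex of $(W_A,X_A)$. Let $C^0(W,X)$ be the cofiber of the map from $\bigoplus_AC^A(W,X)$ to the chains of $(W_0,X_0)$. Put $C=\bigoplus_iC^i$. These complexes are invariant under pushout and exact in triples. For a graph, $C$ is the cellular complex $\Z[E]\to\Z[V]$, where an end of an edge counts only if it lies on a vertex of $V$ of the same color as the edge. Let $b(W,X)$ be the rank of $H_1C(W,X)$.

\begin{lemma}\label{lem:split}
A graph-like map $X\to W$ is split if and only if $b(W,X)=0$. If $X\to W\to W'$ are graph-like, then $b(W,X)\le b(W',X)$.
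\end{lemma}
\begin{proof}
Split maps have $b=0$. Conversely, if $b=0$ then every edge has nonzero boundary. So it has one end at a vertex of $V$ of its own color, and its other end elsewhere. Cancel this edge against this vertex and use induction. The inequality holds because $H_2C(W',W)=0$.
\end{proof}

\subsection{Spaces of graphs}

A subset $E'\subset E$ is \emph{collapsible} if the subgraph $(V,E')$ realizes to a split map $X\to X\sqcup V'$. Collapsing it gives a graph $(V',E\setminus E')$ with the same realization as $\Gamma$. For a finite set $Y$, let $\Gr(X,Y)$ be the category of graphs on $X$ equipped with a map $Y\to X\sqcup V$, with collapses as morphisms.

Formally, let $\FI$ be the category of finite sets and color-preserving injections. Composition with $\ev$ makes the space of cospans from $X$ to $Y\sqcup E\sqcup E$ a functor of $E\in\FI^\op$. Then $\Gr(X,Y)$ is the full subcategory of its category of elements on the split cospans. It is functorial in $X$ by pushout.

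\begin{lemma}\label{lem:sifted}
The functor $X\mapsto|\Gr(X,Y)|$ preserves sifted colimits.
\end{lemma}
\begin{proof}
A $k$-simplex of the nerve is an object together with a chain of $k$ collapsible sets. Its \emph{type} records $V$, $E$, the chain, and the part of $Y\sqcup E\sqcup E$ that lands in $V$, with its map to $V$. By Lemma \ref{lem:split}, collapsibility depends only on the type. The remaining datum is a map from the rest of $Y\sqcup E\sqcup E$ to $X$. So the space of $k$-simplices is a colimit, over a groupoid independent of $X$, of finite products of the spaces $X_i$. Such a functor preserves sifted colimits.
\end{proof}

For graph-like $X\to W$, let $\Pres(W/X)$ be the fiber of $\Gr(X,\emptyset)$ over $W$. Its objects are \emph{presentations}: graphs with an equivalence $|\Gamma|\simeq W$ under $X$. Suppose that all $X_i$ are aspherical. Then so are the $W_i$, and $X$, $V$ and $E$ have discrete fibers over $W$. Hence $\Pres(W/X)$ is an ordinary category.

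\begin{lemma}\label{lem:subdiv}
Suppose that all $X_i$ are aspherical. Let $\cQ\subset\Pres(W/X)$ be a full subcategory closed under subdividing edges. If a functor $\Phi$ from $\cB$-spaces to spaces preserves geometric realizations, then
\[\colim_{\Gamma\in\cQ}\Phi(X\sqcup V)\longrightarrow|\cQ|\times\Phi(W)\]
is an equivalence.
\end{lemma}
\begin{proof}
Cutting every edge into $n+1$ pieces defines a functor $\Delta_{\rm inj}^\op\times\cQ\to\cQ$, in which the face maps collapse pieces. It is the identity for $n=0$. So our map is a retract of the corresponding map of colimits over $\Delta_{\rm inj}^\op\times\cQ$. For fixed $\Gamma$, the objects $X\sqcup V\sqcup E^{\sqcup n}$ form the standard simplicial model of $|\Gamma|$. Since $\Delta^\op_{\rm inj}\to\Delta^\op$ is cofinal, the latter map is an equivalence.
\end{proof}

\begin{proposition}\label{prop:graphs}
For $X\in\cG$ and finite $Y$, realization is an equivalence $|\Gr(X,Y)|\to\cC(X,Y)$.
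\end{proposition}
\begin{proof}
By Lemma \ref{lem:subdiv} with $\Phi=\Map(Y,-)$, it suffices to show that each $\Pres(W/X)$ is contractible.

\emph{The case $\cB=\emptyset$.} We may assume that $W$ is connected. If $X=\emptyset$, apply Lemma \ref{lem:subdiv} to the identity functor and take fibers over a point $w\in W$. This gives $|\Pres(W/\{w\})|\simeq|\Pres(W/\emptyset)|$. So we may assume that $X$ is nonempty.

Pushing out along $X\to X\times S^1\times S^1\to X$ shows that we may replace $X$ by $X\times S^1\times S^1$, since a retract of a contractible category is contractible. Now $W$ is aspherical, with fundamental group
\[G=G_1*\dots*G_p*F_k,\qquad p\ge1.\]
The $G_j$ are the fundamental groups of the components of $X$. They are finitely generated, torsion-free, non-cyclic and freely indecomposable.

Call a $G$-tree \emph{admissible} if it has finitely many orbits of edges, each $G_j$ is the stabilizer of a vertex, and all cells outside the orbits of these vertices have trivial stabilizer. Passing to the universal cover identifies $\Pres(W/X)$ with the category of admissible trees with invariantly directed edges, and equivariant collapses.

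Guirardel and Levitt \cite[Section 4]{GL} prove that the space of minimal admissible metric trees, up to scaling, is contractible in the weak topology. This space is a union of open simplices. They are indexed by the poset $\cO$ of minimal admissible trees without bivalent vertices, ordered by collapse. As in \cite{CV}, it deformation retracts onto $|\cO|$. So $\cO$ is contractible. In the case $p=1$, $k=0$, which they exclude, $\cO$ is a point.

The minimal subtree of an admissible tree is the convex hull of the vertices with nontrivial stabilizer. Collapsing onto it is a natural transformation, so we may restrict to minimal trees. Erasing bivalent vertices and directions is then a cocartesian fibration to $\cO$. A fiber is a product, over the orbits of edges, of copies of the category of nonempty words in two letters $+,-$, with deletions of letters as morphisms. The natural zigzag $w\leftarrow{+w}\to+$ contracts this category. Hence $\Pres(W/X)$ is contractible.

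\emph{The general case.} Factor the map as $X\to X'\to W$, where $X'_A=W_A$ and $X'_0$ is obtained from $X_0$ by gluing on the $W_A$ along the $X_A$. Let $\cQ\subset\Pres(X'/X)$ consist of the presentations with no cells of color $0$. It is the product of the uncolored categories $\Pres(W_A/X_A)$, so it is contractible.

A set of edges is collapsible exactly when its part of each color is. So taking the cells of nonzero color is a cocartesian fibration $\Pres(W/X)\to\cQ$. Consider its fiber over a graph with vertex set $V$. An object is an uncolored graph on $(X\sqcup V)_0$ whose pushout to $X'_0$ is identified with $W_0$.

Write $\Psi(N)=|\Gr(N,\emptyset)|$ in the uncolored setting. It follows that $|\Pres(W/X)|$ is the fiber over $W_0$ of
\[\colim_\cQ\Psi\big((X\sqcup V)_0\big)\longrightarrow\Psi(X'_0)\longrightarrow\{\text{graph-like maps out of }X'_0\}.\]
The first map is an equivalence by Lemmas \ref{lem:sifted} and \ref{lem:subdiv}. The second is an equivalence by the uncolored case.
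\end{proof}

Let $J_X$ be the category of finite sets $L$ with a map to $X$. It has finite coproducts, so it is sifted, and $\colim_{J_X}L\simeq X$. Lemma \ref{lem:sifted} and Proposition \ref{prop:graphs} give the following.

\begin{corollary}\label{cor:descent}
For $X\in\cG$ and finite $Y$, composition with restrictions is an equivalence $\colim_{L\in J_X}\cC(L,Y)\to\cC(X,Y)$.
\end{corollary}

\section{Graphs with legs}\label{sec:legs}

In this section we prove the combinatorial statement on which the construction rests. For a finite set $X$, put
\[\cA(X)=\big(\cT_0\times_{\cC_0}(\cC_0)_{/X}\big)^\op.\]
An object is a cospan $a=(L\to W\leftarrow X)$, and we call the elements of $L$ its \emph{legs}. A morphism $a\to a'$ is a morphism $t\colon L'\to L$ of $\cT_0$ with an equivalence $a'\simeq a\circ t$. Concretely, it is a map $L\to L'\sqcup V$ with an identification
\[W'\simeq W\sqcup_L(L'\sqcup V).\]

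We call the morphism a \emph{merge} if $t$ is a restriction. We call it a \emph{deletion} if $t$ is a birth; a deletion forgets some legs and leaves $W$ unchanged. Every morphism factors uniquely as a merge followed by a deletion, so these two classes form a factorization system.

\begin{theorem}\label{thm:legs}
If a functor $Q\colon\cA(X)\to\cS$ inverts deletions, then $\lim Q\to Q(\id_X)$ is an equivalence.
\end{theorem}

We first treat $\cA=\cA(\emptyset)$, whose objects are maps $L\to W$. Let $\cF\subset\cA$ be the full subcategory where $W$ is a finite set. It is an ordinary category. By Lemma \ref{lem:split}, a morphism with target in $\cF$ also has its source in $\cF$.

\subsection{Removing loops}

\begin{lemma}\label{lem:loops}
The inclusion $\cF\to\cA$ is initial.
\end{lemma}
\begin{proof}
For $a=(L\to W)$, let $\Pres(a)$ be the fiber of $\Gr(\emptyset,L)$ over $a$. Its objects are presentations of $W$ with the legs placed at vertices. It is contractible by Proposition \ref{prop:graphs}. We regard such a presentation as an object $u=(L\sqcup E\sqcup E\to V)$ of $\cF$, with a morphism $u\to a$ given by $\cupp_E$. This defines a functor $\Pres(a)\to\cF_{/a}$.

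Fix $a'\in\cA$. We must show that $\cH=\cF_{/a'}$ is contractible. Consider the category of elements of the functor
\[(L,E)\longmapsto\cC(L\sqcup E\sqcup E,\emptyset)\]
on $\cT_0^\op\times\FI^\op$, where $\FI^\op$ acts by cups. Applying $\cupp_E$ is a cocartesian fibration from this category to $\cA$. The pushforward $g_*u$ along a morphism $g$ of $\cA$ applies $g$ to the legs $L$ and leaves $E\sqcup E$ alone.

Pull this fibration back to $\cH$. Let $\cJ$ be the full subcategory of pairs $(g\colon a\to a',\,u)$ such that $g_*u\in\cF$. The condition is preserved by pushforward, so $\cJ\to\cH$ is a cocartesian fibration. The condition also forces $u\in\cF$. Hence the fiber $\cJ_g$ is a full subcategory of $\Pres(a)$.

Define an endofunctor of $\Pres(a)$ as follows. Move each leg to a new vertex of its own color, and join this vertex to the old one by a new edge of that color. Collapsing the new edges is a natural transformation to the identity. The endofunctor lands in $\cJ_g$: if $g$ is given by $L\to L'\sqcup V$, then $g_*$ simply replaces the new vertices by the finite set $L'\sqcup V$. So $\cJ_g$ is contractible, and $|\cJ|\to|\cH|$ is an equivalence.

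Finally, there are natural transformations
\[a\longleftarrow u\longrightarrow g_*u\]
of functors $\cJ\to\cH$. The last functor factors through the contractible category $\Pres(a')$. So the equivalence $|\cJ|\to|\cH|$ is null-homotopic.
\end{proof}

\subsection{Removing legs}

Let $a=(L\to W)$ be an object of $\cF$. Put
\[K(a)=H_1C(W,L)=\ker\big(\Z[L]\to\Z[W]\big).\]
Here a leg maps to its vertex if the two have the same color, and to zero otherwise. The rank of $K(a)$ is the \emph{defect} of $a$. It is a sum of contributions from the vertices.

A leg is \emph{essential} if it occurs in some element of $K(a)$. Thus a leg is inessential exactly when it has the color of its vertex and is the only leg of that color there. A vertex is \emph{idle} if it contributes nothing to the defect. This means that it has no legs, or has a single leg and that leg has its color.

A merge induces an isomorphism on $K$, by invariance under pushout. Deleting $D\subset L$ replaces $K(a)$ by $K(a)\cap\Z[L\setminus D]$. So morphisms never raise the defect, and deleting $D$ lowers it exactly when $D$ contains an essential leg. Let $\cF_k\subset\cF$ be the full subcategory of objects of defect at most $k$. The objects of $\cF_0$ are the split ones, so $\id_\emptyset$ is initial in $\cF_0$.

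A morphism $h\colon a\to a'$ of $\cF$, given by $L\to L'\sqcup V$, has an associated bipartite graph. Its \emph{black} vertices are $W$, its \emph{white} vertices are $L'\sqcup V$, and its edges are $L$. This graph realizes to the finite set $W'$. So it is a forest, and in each of its trees the cells of nonzero color form a subtree, possibly empty. The morphism $h$ is a disjoint union of morphisms, one for each tree.

A leg is \emph{untouched} by $h$ if it has the same color as its image in $L'\sqcup V$ and no other leg has that image. A merge sends an untouched essential leg to an essential leg.

\begin{lemma}\label{lem:defect}
If $Q\colon\cF\to\cS$ inverts deletions and $k\ge1$, then $\lim_{\cF_k}Q\to\lim_{\cF_{k-1}}Q$ is an equivalence.
\end{lemma}
\begin{proof}
\emph{Reduction to a contractibility statement.} Let $\cN\subset\cF$ be the full subcategory of objects of defect exactly $k$. Let $\Ar$ be the category of arrows $a\to z$ with $a\in\cN$ and $z\in\cF_{k-1}$. There are no morphisms from $\cF_{k-1}$ to $\cN$. Comparing $Q$ with the right Kan extension of its restriction to $\cF_{k-1}$ therefore gives
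\[\lim_{\cF_k}Q\simeq\lim_{\cF_{k-1}}Q\times_{\lim_{\Ar}Q(z)}\lim_\cN Q.\]
So it suffices to show that $\lim_\cN Q\to\lim_\Ar Q(z)$ is an equivalence.

Let $\Del\subset\Ar$ be the full subcategory of deletions. The factorization system gives a left adjoint to this inclusion, and this adjoint does not change $z$. Hence
\[\lim_\Ar Q(z)\simeq\lim_\Del Q(z)\simeq\lim_\Del Q(a),\]
where the second step uses the hypothesis on $Q$. It remains to prove that the source functor $\Del\to\cN$ is initial.

Fix $a'=(L'\to W')$ in $\cN$, and let $\cZ$ be the comma category over $a'$. An object is a pair $(g,D)$, where $g\colon a\to a'$ is a morphism of $\cN$ and $D$ is a set of legs of $a$ containing an essential leg. A morphism $(g_1,D_1)\to(g_2,D_2)$ is a morphism $h\colon a_1\to a_2$ over $a'$, given by $L_1\to L_2\sqcup V$, such that every leg of $D_1$ is untouched by $h$ and lands in $D_2\sqcup V$. We show that $\cZ$ is contractible.

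\emph{Discarding idle vertices.} Let $a^\circ$ be obtained from $a$ by removing the idle vertices and their legs. The removed part has defect zero, so it receives a unique morphism from $\id_\emptyset$. This gives $\iota\colon a^\circ\to a$.

A morphism of $\cN$ preserves the total defect, and hence preserves the defect over each vertex of its target. So it sends non-idle vertices to non-idle vertices. It follows that $a\mapsto a^\circ$ is a functor on $\cN$ and that $\iota$ is natural. Replacing $(g,D)$ by $(g\iota,D^\circ)$, where $D^\circ$ consists of the legs in $D$ that survive, therefore deforms $\cZ$ into the full subcategory $\cZ^\circ$ where $a$ has no idle vertices.

\emph{A natural set of legs.} For $(g,D)\in\cZ^\circ$, let $\Lambda(g)$ be the set of essential legs untouched by $g$. We claim that it is nonempty.

Take a tree of the bipartite graph of $g$ which contains a black vertex. Suppose first that the tree has an edge of color $0$. Then it has a leaf of color $0$, because its cells of nonzero color form a proper subtree or are absent. This leaf is white, since a black one would be idle. So its edge is untouched. That edge is essential, as is every leg of color $0$ on a non-idle vertex.

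Suppose instead that the tree has no edge of color $0$. Then all its cells have the same color. Every leaf is again white, and its edge is untouched and essential. This proves the claim.

Next let $h\colon a_1\to a_2$ underlie a morphism of $\cZ^\circ$, and let $\ell\in\Lambda(g_1)$. Since $g_1=g_2h$, the leg $\ell$ is untouched by $h$. Since $h$ preserves the defect, it deletes no essential leg. So $h(\ell)$ is an essential leg of $a_2$.

Every leg of $a_2$ is the image of a leg of $a_1$. Indeed, any other leg would be an isolated white vertex, and would give an idle vertex of $a_2$. So a second leg with the same $g_2$-image as $h(\ell)$ would give a second leg with the same $g_1$-image as $\ell$. Hence $h(\ell)\in\Lambda(g_2)$.

We thus have natural transformations of functors $\cZ^\circ\to\cZ$,
\[(g,D)\longrightarrow\big(g,D\cup\Lambda(g)\big)\longleftarrow\big(g,\Lambda(g)\big)\longrightarrow(\id_{a'},L').\]
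So the equivalence $|\cZ^\circ|\to|\cZ|$ is null-homotopic.
\end{proof}

\subsection{Proof of Theorem \ref{thm:legs}}

For $X=\emptyset$, Lemmas \ref{lem:loops} and \ref{lem:defect} give
\[\lim_\cA Q\simeq\lim_\cF Q\simeq\lim_k\lim_{\cF_k}Q\simeq\lim_{\cF_0}Q\simeq Q(\id_\emptyset).\]
By the Yoneda lemma, the theorem for $X$ is equivalent to saying that $\id_X$ becomes initial when the deletions in $\cA(X)$ are inverted. We now deduce this from the case $X=\emptyset$.

Define $\beta\colon\cA(X)\to\cA$ by $\beta(a)=\ev_X\circ(a\sqcup\id_X)$. It turns the outputs $X$ into extra legs. Define $\gamma\colon\cA\to\cA(X)$ by $\gamma(a)=a\sqcup\id_X$. Both functors preserve deletions. Precomposition with $\id_L\sqcup\cupp_X$ is a natural transformation $\gamma\beta\to\id$, by self-duality of $X$. After inverting deletions, $\id_\emptyset$ is initial, so we obtain a cone
\[\id_X=\gamma(\id_\emptyset)\longrightarrow\gamma\beta(a)\longrightarrow a,\]
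natural in $a$. To conclude that $\id_X$ is initial, it suffices to check that the component of this cone at $a=\id_X$ is invertible.

Let $a^-=(\emptyset\to X=X)$ be obtained from $\id_X$ by deleting all legs. The object $\beta(a^-)$ is split. So the component at $a^-$ comes from a morphism $\id_X\to a^-$ of $\cA(X)$. The only such morphism is the deletion. By naturality, the component at $\id_X$ followed by this deletion is the deletion again. Hence that component is invertible. \qed

\section{Extending a theory to all graphs}\label{sec:ext}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:ext}
Let $p\colon\cE\to\cC$ be a symmetric monoidal functor, and let $\sigma\colon\cT\to\cE$ be a symmetric monoidal lift of the inclusion. Suppose that $\sigma$ sends restrictions to $p$-cartesian morphisms and births to $p$-cocartesian morphisms. Then the space of symmetric monoidal sections of $p$ that extend $\sigma$ is contractible.
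\end{theorem}

We use Lurie's relative operadic Kan extensions \cite[Sections 3.1.1 and 3.1.3]{HA}, in the following form and in its dual form. A subscript on a mapping space denotes the fiber over a morphism of the base.

\begin{lemma}[Lurie]\label{lem:kan}
Let $p\colon\cE\to\cD$ and $j\colon\cD'\to\cD$ be symmetric monoidal functors, and let $\sigma$ be a symmetric monoidal lift of $j$ along $p$. Suppose that for each $X\in\cD$ the canonical cocone on $\cD'_{/X}$ lifts to a cocone on $\sigma$, with vertex $e_X$, such that
\begin{equation}\label{eq:kan}
\cE(e_X\otimes e,e')_c\longrightarrow\lim_{a\colon jL\to X}\cE(\sigma L\otimes e,e')_{c\circ(a\otimes\id)}
\end{equation}
is an equivalence for all $e,e'\in\cE$ and $c\colon X\otimes pe\to pe'$. Then there is an initial pair consisting of a lax symmetric monoidal section $s$ of $p$ and a monoidal transformation $\sigma\to sj$ over $\cD$. A pair is initial exactly when its cocones, with vertices $s(X)$, have the same property.
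\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Replace $\cE$ by the full subcategory on the objects $\sigma X$.

\emph{Extension over finite sets.} We apply Lemma \ref{lem:kan} to $\cT_0\to\cC_0$ and the part of $\cE$ over $\cC_0$. The limit in \eqref{eq:kan} is indexed by $\cA(X)$. Its diagram inverts deletions, because the disjoint union of a birth and an identity is a birth, and so lifts to a cocartesian morphism. By Theorem \ref{thm:legs}, the limit is computed by evaluation at $\id_X$.

Take first $e=\one$, $e'=\sigma X$ and $c=\id$. We obtain a cocone with vertex $\sigma X$ whose component at $\id_X$ is the identity. For this cocone, \eqref{eq:kan} followed by evaluation at $\id_X$ is the identity. So \eqref{eq:kan} is always an equivalence.

We get an initial pair $(s_0,\ \sigma|_{\cT_0}\to s_0|_{\cT_0})$, and its transformation is invertible. In particular $s_0$ is strong monoidal. The same calculation shows that every extension of $\sigma|_{\cT_0}$ to $\cC_0$ is an initial pair. Hence the space of such extensions is contractible.

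\emph{Extension over all objects.} Fix $X\in\cG$. The restrictions $X\to L$ define functors from $J_X^\op$ to $(\cC_0)_{X/}$ and to $(\cT_0)_{X/}$. The comma categories of the first realize to the fibers of the map in Corollary \ref{cor:descent}. So the first functor is initial. The second has the same comma categories, because $b$ is invariant under pushout and detects split maps. So it is initial too.

The cone $\sigma X\to\sigma L$ on $J_X^\op$ consists of cartesian morphisms, and this remains true after tensoring with any object. Since $J_X$ is contractible, this cone satisfies the dual of \eqref{eq:kan}. The dual of Lemma \ref{lem:kan}, applied to $\cC_0\to\cC$, gives a terminal pair consisting of an oplax monoidal section $s$ and a map $s|_{\cC_0}\to s_0$. This map is invertible, since for finite $X$ the identity is initial in $J_X^\op$.

The same lemma, applied to $\cT_0\to\cT$, shows that $\sigma$ is the terminal extension of $\sigma|_{\cT_0}$. So there is a map $s|_\cT\to\sigma$ compatible with the cones above. It is therefore invertible. Thus $s$ is strong monoidal and extends $\sigma$.

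Finally, any extension of $\sigma$ sends restrictions to cartesian morphisms. So it is the terminal extension of its restriction to $\cC_0$, just as $\sigma$ is the terminal extension of its restriction to $\cT_0$. Hence the space of extensions over $\cC$ embeds in the contractible space of extensions over $\cC_0$. We have shown that it is nonempty.
\end{proof}

The functor $\sigma$ is easy to supply, because $\cT$ is freely generated by births over the restrictions.

\begin{lemma}\label{lem:free}
Giving a symmetric monoidal functor $\cT\to\cE$ is equivalent to giving a symmetric monoidal functor $\rho\colon\cG^\op\to\cE$ and a morphism $\one\to\rho(\star_i)$ for each color $i$.
\end{lemma}
\begin{proof}
Let $y\colon\cG\to\cP(\cG)$ be the Yoneda embedding, and give $\cP(\cG)$ the Day convolution of $\sqcup$. The free commutative algebra on $\coprod_iy(\star_i)$ is $U=\colim_Vy(V)$, where $V$ runs over the groupoid of finite sets.

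A colimit-preserving symmetric monoidal functor out of $\Mod_U$ is such a functor out of $\cP(\cG)$ together with an augmentation of the image of $U$ \cite[4.8.5.21]{HA}. Let $\cT'\subset\Mod_U$ be the full subcategory on the modules $U\otimes y(X)$, so that $\Mod_U\simeq\cP(\cT')$. Then $\cT'$ is obtained from $\cG$ by freely adjoining maps $\star_i\to\emptyset$. Its mapping spaces are
\[\cT'(Y,X)\simeq\colim_V\cG(Y,X\sqcup V).\]
Restrictions and births determine a functor $\cT'\to\cC^\op$. It sends a map $Y\to X\sqcup V$ to the corresponding split cospan. By the formula above, it is an equivalence onto $\cT^\op$.
\end{proof}

\section{Twisting and the string operations}\label{sec:ops}

We now apply Theorem \ref{thm:ext} twice, first to the twisting and then to the operations. Put $M_0=M$, $M_A=A$ and $d_0=d$. The spaces $M_i$ form a $\cB$-space $\bM$, and we write $\bM^X=\Map(X,\bM)$.

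\subsection{The twisting}

Define $\cT\to B\Pic$ by Lemma \ref{lem:free}, taking $\rho$ trivial and sending the birth of $\star_i$ to $\Sigma^{d_i}R$. All morphisms of $B\Pic$ are invertible. So Theorem \ref{thm:ext} applies to the projection $\cC\times B\Pic\to\cC$, and gives a unique extension
\[\xi\colon\cC\longrightarrow B\Pic .\]
It depends only on $R$ and the dimensions.

Suppose that $R$ is an ordinary ring. The graded determinant of perfect complexes is multiplicative in exact triangles \cite{KM}. So the rule
\[(X\to W\leftarrow Y)\longmapsto R\otimes\bigotimes_i\big(\det C^i(W,X)\big)^{\otimes d_i}\]
is a symmetric monoidal functor $\cC\to B\Pic$. It is trivial on restrictions and agrees with $\xi$ on the births of the $\star_i$. By uniqueness it is equivalent to $\xi$. On surfaces this will give \eqref{eq:xi}.

\subsection{Umkehr classes}

Consider pairs $(\mathcal X,h)$, where $\mathcal X$ is a category with a terminal object and $h\colon\mathcal X\to\Mod_R$ is a functor. A morphism is a functor $u\colon\mathcal X\to\mathcal X'$ with a transformation $h\to h'u$. These pairs form a symmetric monoidal category under external tensor product. The functor $(\mathcal X,h)\mapsto\colim h$ is left adjoint to the inclusion of the pairs with $\mathcal X=*$, and it is symmetric monoidal.

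Let $\Span$ be the category of spans of spaces. There is a standard symmetric monoidal functor from $\Span$ to presentable categories \cite{Ma}. It sends $N$ to $\cS_{/N}$, and a span
\[N\xleftarrow{\ f\ }P\xrightarrow{\ g\ }N'\]
to $g_!f^*$. Pull back the category of pairs along this functor, as an operad, and keep only the pairs for which $h$ preserves colimits. Call the result $\cK$.

Such an $h$ is the same as a local system on $N$. So the objects of $\cK$ are pairs $(N,\cL)$. A morphism over the displayed span is a map $\cL\to f_!g^*\cL'$, where $f_!$ is now the fiberwise colimit. The category $\cK$ is symmetric monoidal under external product. The projection $\cK\to\Span$ is a cartesian fibration, and tensor products preserve cartesian morphisms. Taking colimits gives a symmetric monoidal functor $\cK\to\Mod_R$, which is the identity on the fiber $\Mod_R$ over the point.

Dividing by $\Pic$, we obtain symmetric monoidal functors
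\[\Span\longleftarrow\cK/\Pic\longrightarrow\Mod_R/\Pic .\]
A morphism of $\cK/\Pic$ from $(N,R)$ to $(N',R)$ over the displayed span is an \emph{umkehr class} for $f$, that is, a pair
\[\lambda\in\Pic,\qquad\theta\colon\lambda\longrightarrow\lim_Nf_!R .\]
Its image in $\Mod_R/\Pic$ is the operation
\[\lambda\otimes R[N]\xrightarrow{\ \theta\ }R[P]\xrightarrow{\ g_*\ }R[N'].\]
Composition is given by pulling back and multiplying umkehr classes.

\subsection{Proof of Theorem \ref{thm:main}}

The functor $X\mapsto\bM^X$ takes colimits to limits, so it induces a symmetric monoidal functor $\cC\to\Span$. Put
\[\cE=\cC\times_{\Span}\cK/\Pic .\]

We define $\sigma\colon\cT\to\cE$ by Lemma \ref{lem:free}. Taking cartesian lifts of the unit along the maps $N\to*$ gives a symmetric monoidal functor $\cS\to\cK$, $N\mapsto(N,R)$. This defines $\sigma$ on restrictions, with $\sigma X$ lying over $(\bM^X,R)$. To the birth of $\star_i$ we assign the fundamental class $[M_i]\colon\Sigma^{d_i}R\to R[M_i]$.

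Postcomposing with a restriction changes neither the left leg of a span nor its umkehr class. So restrictions lift to cartesian morphisms.

Now consider the birth $X\to X\sqcup\star_i$, and a span with left leg $f\colon P\to\bM^X\times M_i$. Precomposition with the birth sends $(\lambda,\theta)$ to $(\Sigma^{d_i}\lambda,[M_i]\cap\theta)$, using the map
\[\Sigma^{d_i}\lim_{\bM^X\times M_i}f_!R\longrightarrow\lim_{\bM^X}\ \colim_{M_i}f_!R .\]
This map is a limit over $\bM^X$ of the equivalences \eqref{eq:PD}. So this birth lifts to a cocartesian morphism. Every birth is a composite of these.

Theorem \ref{thm:ext} now gives a section $\cC\to\cE$, and hence a symmetric monoidal functor
\begin{equation}\label{eq:theory}
\cC\longrightarrow\cK/\Pic\longrightarrow\Mod_R/\Pic,\qquad X\longmapsto R[\bM^X].
\end{equation}
Its twisting agrees with $\xi$ on $\cT$, and therefore on $\cC$.

It remains to pass to surfaces. Regard a labeled surface $S$ as the $\cB$-space with $S_0=S$ and $S_A=\partial_AS$, and treat labeled $1$-manifolds in the same way. A circle then gives $\bM^X=LM$, and an interval labeled $A,B$ gives $\bM^X=P_{AB}M$. Gluing cobordisms is a homotopy pushout. So we get a symmetric monoidal functor from $\mathcal{OC}_\cB$ to cospans of $\cB$-spaces.

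We check that $\pin S\to S$ is graph-like. Each $\partial_AS$ is obtained from its endpoints in $\pin S$ by attaching vertices and edges, which we give the color $A$. By positivity, every component of $S$ has a boundary arc outside $\pin S\cup\partial_\cB S$. Collapsing the $2$-cells of a triangulation, starting from these arcs, retracts $S$ onto the union of $\pin S\cup\partial_\cB S$ with a graph. We give the cells of this graph the color $0$.

Thus we have a functor $\mathcal{OC}_\cB\to\cC$. Its composite with \eqref{eq:theory} is the required theory $\mu$.

Finally, an oriented homotopy equivalence is an equivalence $\bM\simeq\bM'$ of $\cB$-spaces preserving the classes $[M_i]$. It identifies the two categories $\cE$ over $\cC$, and by Lemma \ref{lem:free} it identifies the two functors $\sigma$. By the uniqueness in Theorem \ref{thm:ext}, it identifies the two sections. The resulting equivalence of field theories is given on each $R[\bM^X]$ by the induced map of mapping spaces. \qed

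\subsection{The classical operations}\label{sub:classical}

Let $\delta_i$ be the umkehr class of $\ev_{\star_i}$. It is a class for the diagonal of $M_i$. The birth of $\star_i\sqcup\star_i$ followed by $\ev_{\star_i}$ equals the birth of $\star_i$ followed by a restriction. Hence
\[[M_i\times M_i]\cap\delta_i=[M_i],\]
and by duality this determines $\delta_i$. If $M_i$ is a manifold, the fiberwise Pontryagin--Thom collapse of the diagonal, followed by the Thom isomorphism, has the same property up to sign \cite{CK}. So it represents $\delta_i$ up to sign.

Attaching an edge of color $i$ is a pushout of $\star_i\sqcup\star_i\to\star_i$. Its umkehr class is therefore a pullback of $\delta_i$. So the operation of a graph multiplies by a fundamental class for each vertex, intersects with a diagonal for each edge, and then restricts to the outgoing boundary.

The family of cylinders consists of restrictions along the rotations of the circle. The pair of pants attaches one edge of color $0$, which gives the description of the loop product in \cite{CJ}. The disk of \eqref{eq:open} attaches one edge of color $B$. The disk splitting an interval at $B$ attaches a vertex of color $B$ and an edge of color $0$. This proves the claims of Example \ref{ex:classical}.

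\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Capping one output of a coproduct with the disk in question gives an identity cobordism. So an extension would force that coproduct to be injective on homology. The closed coproduct has degree $-d<0$, and hence kills $H_0LM\neq0$. The open coproduct on $H_*P_{AA}M$ which splits at $A$ has degree $d_A-d<0$, and hence kills $H_0P_{AA}M\ne0$.
\end{proof}

\end{document}
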